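\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ogrt}{\mathfrak{ogrt}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\okrv}{\mathfrak{okrv}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Kashiwara--Vergne Derivations in Odd Variables]{Kashiwara--Vergne Derivations in Odd Variables and the Odd Analogue of the Alekseev--Torossian Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{quote}
{\small\noindent
\textbf{Abstract.} Alekseev and Torossian conjectured that the Kashiwara--Vergne Lie algebra agrees with the Grothendieck--Teichm\"uller Lie algebra in all weights greater than one. In this paper we show that the analogous statement in odd variables is false. The odd Grothendieck--Teichm\"uller Lie algebra has dimension two by a recent theorem of Naef and Willwacher. In contrast, the odd Kashiwara--Vergne Lie algebra contains the free Lie superalgebra on two explicit derivations of weights $3$ and $5$, so it grows exponentially. The growth remains exponential if we keep only the symmetric derivations that commute with the derivation of weight one. The original conjecture is not decided here.}
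\end{quote}

\section{Introduction}\label{intro}
In 1978 Kashiwara and Vergne \cite{KV} proposed a property of the Campbell--Hausdorff series which would explain the Duflo isomorphism. It was established by Alekseev and Meinrenken \cite{AM}. Later Alekseev and Torossian \cite{AT} showed that the ambiguity in its solution is governed by a graded Lie algebra $\krv_2$, and that $\krv_2$ contains Drinfeld's Grothendieck--Teichm\"uller Lie algebra $\grt_1$ \cite{Drinfeld}. They conjectured that
\begin{equation}\label{equ:AT}
\krv_2=\Q t\oplus\grt_1,
\end{equation}
where $t$ is a central element of weight one. This is also a question about multiple zeta values, since the double shuffle Lie algebra lies between $\grt_1$ and $\krv_2$ by \cite{Furusho,Schneps,EF}. The conjecture has been checked by computer up to weight $29$ in \cite{NWnum}.

The right hand side of \eqref{equ:AT} is now completely known. By Brown's theorem \cite{Brown} and the recent proof of the Deligne--Drinfeld conjecture \cite{OpenAI} (see also \cite{Willwacher,Hirose}), $\grt_1$ is free on one generator in each odd weight $\ge3$. Soon afterwards Naef and Willwacher \cite{NW} introduced and computed a version $\ogrt_1$ in which the two variables are odd. It plays the same role for the odd Kontsevich graph complex as $\grt_1$ does for the even one.

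Our purpose is to decide whether \eqref{equ:AT} also has an odd version. As far as we know this question has not been considered before. We show that the answer is negative, and that the two sides are not even of comparable size.

Let us fix the notation. Let $A=\Q\langle x,y\rangle$, graded by the \emph{weight}, namely the length of words. The parity of a homogeneous element is that of its weight, so $x$ and $y$ are odd. For $f,g$ of weights $m,n$ we put
\[
[f,g]=fg-(-1)^{mn}gf.
\]
Let $L=\bigoplus_{n\ge1}L_n\subset A$ be the free Lie superalgebra on $x$ and $y$. Notice that $x^2=\frac12[x,x]$ and $y^2$ belong to $L$. We denote the projection $A\to A/[A,A]$ by $\tr$. Every $f\in A$ without constant term has a unique expression
\[
f=(\partial_xf)x+(\partial_yf)y.
\]

A \emph{tangential derivation} of weight $n$ is a pair $u=(a,b)\in L_n\times L_n$. It acts on $A$, and hence on $A/[A,A]$, as the derivation of parity $n$ given by
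\[
u(x)=[a,x],\qquad u(y)=[b,y].
\]
We call $u$ \emph{special} if $u(x+y)=0$, and we define its \emph{divergence} by
\[
\dv u=\tr\big((\partial_xa)x+(\partial_yb)y\big).
\]
The bracket of $u$ with a pair $u'=(a',b')$ of weight $m$ is
\begin{multline}\label{equ:bracket}
[u,u']=\big(u(a')-(-1)^{mn}u'(a)-[a,a'],\\
u(b')-(-1)^{mn}u'(b)-[b,b']\big).
\end{multline}
The \emph{odd Kashiwara--Vergne Lie algebra} is $\okrv_2=\bigoplus_{n\ge1}\okrv_2^{(n)}$, where $\okrv_2^{(n)}$ consists of the pairs $u$ of weight $n$ such that
\begin{equation}\label{equ:KV}
u(x+y)=0,\qquad \dv u\in\Q\cdot\tr\big((x+y)^n-x^n-y^n\big).
\end{equation}
These are the defining equations of $\krv_2$ in \cite{AT}, read with the Koszul sign rule. We check in \S\ref{sec:tder} that $\okrv_2$ is a Lie superalgebra.

Throughout the paper we use the abbreviations
\begin{equation}\label{equ:cpw}
c=[x,y],\qquad p=[x,c]=[x^2,y],\qquad w=[y,c]=[y^2,x].
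\end{equation}
We define three pairs, of weights $1$, $3$ and $5$ respectively, by
\begin{equation}\label{equ:generators}
\begin{gathered}
t=(y,-x),\qquad \sigma=(w,p),\\
\tau=\big(2[y^2,p]+[c,w],\ -2[x^2,w]-[c,p]\big).
\end{gathered}
\end{equation}
Here is our main result.

\begin{thm}\label{thm:main}
The pairs $t$, $\sigma$ and $\tau$ belong to $\okrv_2$. The subalgebra $\ff$ generated by $\sigma$ and $\tau$ is the free Lie superalgebra on these two elements. Consequently,
\[
\dim\okrv_2^{(n)}\ge\big(1+o(1)\big)\frac{\alpha^n}{n}\qquad(n\to\infty),
\]
where $\alpha=1.19\ldots$ is the positive root of $X^5-X^2-1$.
\end{thm}

This should be compared with the theorem of Naef and Willwacher. Recall that $\ogrt_1$ consists of the elements of $L$ which satisfy the odd antisymmetry, $3$-cycle and pentagon equations, and that it is equipped with the graded Ihara bracket.

\begin{thm}\label{thm:NW} {\rm (\cite{NW})}
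The Lie superalgebra $\ogrt_1$ is free on the single element $\sigma_3=[x+y,[x,y]]$. Its part $\ogrt_1^{(n)}$ of weight $n$ has dimension one for $n=3,6$ and vanishes for all other $n$.
\end{thm}

Thus $\sigma_3\mapsto\sigma$ defines an embedding $\ogrt_1\to\okrv_2$. Up to rescaling $\sigma$ it is the only one that preserves the weight (see Remark~\ref{rem:low}). The odd analogue of \eqref{equ:AT} would say that this embedding is onto in all weights $\ge3$. Theorem~\ref{thm:main} shows that it is not onto in weight $5$, nor in any sufficiently large weight. For example, we have
\[
\begin{array}{c|cccccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\dim\ogrt_1^{(n)}&1&0&0&1&0&0&0&0&0&0&0&0&0&0\\
\dim\ff^{(n)}&1&0&1&1&0&1&0&1&1&0&1&1&0&1
\end{array}
\]

One may try to rescue the statement in two ways. First, let $s$ be the automorphism of $A$ which exchanges $x$ and $y$. It acts on pairs by $s(a,b)=(s(b),s(a))$, and we call a pair \emph{symmetric} if it is fixed by $s$. In even variables $\grt_1$ consists of symmetric pairs. Second, in even variables $t$ is central, whereas in odd variables commuting with $t$ is an additional condition. The next theorem shows that even the two conditions together are not enough.

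\begin{thm}\label{thm:sym}
We have
\begin{equation}\label{equ:tbrackets}
[t,\sigma]=0,\qquad [t,\tau]=2[\sigma,\sigma].
\end{equation}
Put $\gamma=[[\sigma,\tau],[\sigma,\tau]]$, which has weight $16$. Then $\sigma$ and $\gamma$ freely generate a subalgebra of $\okrv_2$, all of whose elements are symmetric and commute with $t$.
\end{thm}

The proofs are elementary once $\tau$ is known. In \S\ref{sec:identities} we verify \eqref{equ:KV} for the three pairs. The freeness is proved in \S\ref{sec:lemma} and \S\ref{sec:proof} by reducing modulo $x^2$. This reduction is used in the proofs of the even and odd Deligne--Drinfeld conjectures \cite{OpenAI,Willwacher,NW} to obtain upper bounds; here it gives a lower bound. Theorem~\ref{thm:sym} is proved in \S\ref{sec:sym}.

We stress that we have not been able to prove or disprove the original conjecture \eqref{equ:AT}. Some related questions are listed in the last section.

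\section{Tangential derivations in odd variables}\label{sec:tder}
The following facts are proved in \cite{AT} for even variables. We include a proof in order to fix the signs.

\begin{lem}\label{lem:tder}
Let $u=(a,b)$ and $u'=(a',b')$ have weights $n$ and $m$.
\begin{enumerate}
\item[\upshape(i)] The bracket \eqref{equ:bracket} makes $\tder=L\times L$ a Lie superalgebra which acts on $A$ by derivations. The map $s$ is an automorphism of $\tder$.
\item[\upshape(ii)] We have
\begin{equation}\label{equ:cocycle}
\dv[u,u']=u(\dv u')-(-1)^{mn}u'(\dv u).
\end{equation}
\item[\upshape(iii)] If $u,u'\in\okrv_2$ then $[u,u']\in\okrv_2$ and $\dv[u,u']=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\underline{(i)}. We have $u(u'(x))=[u(a'),x]+(-1)^{mn}[a',[a,x]]$. By the Jacobi identity,
\[
\big(uu'-(-1)^{mn}u'u\big)(x)=\big[u(a')-(-1)^{mn}u'(a)-[a,a'],\,x\big],
\]
and similarly for $y$. So the pair \eqref{equ:bracket} acts as the commutator of the two derivations. Write $D_u$ for the derivation attached to $u$. Then
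\[
u\longmapsto(D_u-a,\ D_u-b)
\]
is an injection of $\tder$ into the product of two copies of $\operatorname{Der}(L)\ltimes L$, and it takes \eqref{equ:bracket} to the bracket of this product. Hence $\tder$ is a Lie superalgebra. Finally, $D_{s(u)}=sD_us$, so $s$ preserves \eqref{equ:bracket}.

\medskip
\underline{(ii)}. For $i,j\in\{x,y\}$ put $J(u)_{ij}=\partial_j(u(i))$, which has weight $n$. Applying $u$ to $u'(i)=\sum_jJ(u')_{ij}\,j$ we get
\[
\partial_k\big(u(u'(i))\big)=u\big(J(u')_{ik}\big)+(-1)^{mn}\sum_jJ(u')_{ij}J(u)_{jk}.
\]
Therefore, as $2\times2$ matrices over $A$,
\begin{multline*}
J([u,u'])=u\big(J(u')\big)-(-1)^{mn}u'\big(J(u)\big)\\
+(-1)^{mn}J(u')J(u)-J(u)J(u').
\end{multline*}
The sum of the diagonal entries of the second line lies in $[A,A]$. Thus the map $\Delta(u)=\tr\big(J(u)_{xx}+J(u)_{yy}\big)$ satisfies the identity \eqref{equ:cocycle}.

Now $u(x)=ax-(-1)^nxa$, so $J(u)_{xx}=a-(-1)^nx\,\partial_xa$. Since $\tr(x\,\partial_xa)=(-1)^{n-1}\tr((\partial_xa)x)$, and similarly for $y$, we obtain
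\[
\Delta(u)=\dv u+\tr(a+b).
\]
The last term vanishes if $n\ge2$. If $n=1$ it is annihilated by every tangential derivation, because such a derivation sends $x$ and $y$ into $[A,A]$. So this term contributes to neither side of \eqref{equ:cocycle}, and (ii) follows.

\medskip
\underline{(iii)}. The bracket of two special pairs is special by (i). If $u$ is special then $u((x+y)^m)=0$, while $u(x^m)=[a,x^m]$ and $u(y^m)=[b,y^m]$ have zero trace. Hence $u(\dv u')=0$, and in the same way $u'(\dv u)=0$. Now apply (ii).
\end{proof}

\section{Kashiwara--Vergne identities in weights $1$, $3$ and $5$}\label{sec:identities}
Besides \eqref{equ:cpw} we need the elements
\[
k=[x^2,y^2],\qquad P=[y^2,[x^2,c]],\qquad Q=[x^2,[y^2,c]].
\]
The involution $s$ fixes $c$, exchanges $p$ with $w$, and exchanges $P$ with $Q$. Since $[x,[x,f]]=[x^2,f]$ and $[y,[y,f]]=[y^2,f]$ for all $f$, we have
\begin{equation}\label{equ:rules1}
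[x,p]=[x^2,c],\qquad [y,w]=[y^2,c].
\end{equation}
From $p=x^2y-yx^2$ and $w=y^2x-xy^2$ we get
\begin{equation}\label{equ:rules2}
[x,y^2]=-w,\qquad [y,p]=k,\qquad [x,w]=-k.
\end{equation}
The Jacobi identity then gives
\begin{equation}\label{equ:rules3}
[c,k]=P-Q,\qquad [x,[y^2,p]]=P-[p,w].
\end{equation}
We will often use that the bracket of two odd elements is symmetric.

\begin{thm}\label{thm:identities}
The pairs $t$, $\sigma$ and $\tau$ satisfy
\begin{align}
t(x)&=-t(y)=c,& \dv t&=0,\label{equ:wt1}\\
\sigma(x)&=-\sigma(y)=-k,& \dv\sigma&=\tfrac13\tr\big((x+y)^3-x^3-y^3\big),\label{equ:wt3}\\
\tau(x)&=-\tau(y)=P+Q-[p,w],& \dv\tau&=0.\label{equ:wt5}
\end{align}
In particular they belong to $\okrv_2$. Moreover $s(t)=-t$, $s(\sigma)=\sigma$ and $s(\tau)=-\tau$.
\end{thm}

\begin{proof}
The last statement and \eqref{equ:wt1} are immediate from \eqref{equ:generators}. The first part of \eqref{equ:wt3} is contained in \eqref{equ:rules2}. The trace of a word of odd length is invariant under rotation, with no sign. Hence
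\[
\dv\sigma=\tr(y^2x+x^2y)=\tfrac13\tr\big((x+y)^3-x^3-y^3\big).
\]

Now write $\tau=(a,-s(a))$ with $a=2[y^2,p]+[c,w]$. By \eqref{equ:rules2} and \eqref{equ:rules3},
\begin{align*}
\tau(x)=[x,a]&=2[x,[y^2,p]]+[[x,c],w]+[c,[x,w]]\\
&=2\big(P-[p,w]\big)+[p,w]-(P-Q)\\
&=P+Q-[p,w].
\end{align*}
This element is fixed by $s$, so $\tau(y)=-s([x,a])=-\tau(x)$.

To compute the divergence we expand in words:
\begin{align}
[y^2,p]&=y^2x^2y-y^3x^2-x^2y^3+yx^2y^2,\notag\\
[c,w]&=2xy^3x-xyxy^2+xy^2xy+yxy^2x\label{equ:cw}\\
&\qquad-y^2xyx-yx^2y^2-y^2x^2y.\notag
\end{align}
The words of $a$ which end in $x$ give
\[
(\partial_xa)x=2(xy^3x-y^3x^2)+(yxy^2x-y^2xyx).
\]
In each pair of parentheses the two words are rotations of each other. So $\tr((\partial_xa)x)=0$. Applying $s$ we see that the second component of $\tau$ also contributes zero. This proves \eqref{equ:wt5}.
\end{proof}

\begin{rem}\label{rem:nu}
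The embedding of $\grt_1$ in \cite{AT} sends $\psi$ to the pair
$(\psi(-x-y,x),\psi(-x-y,y))$. The odd embedding is given on its generator by the same formula, up to the sign of the first argument. Indeed,
\[
\sigma_3(x+y,x)=[2x+y,\,2x^2+c]=2p-2p+w=w,
\]
and similarly $\sigma_3(x+y,y)=p$.
\end{rem}

\section{A lemma on leading words}\label{sec:lemma}
Let $I\subset A$ be the two-sided ideal generated by $x^2$. Put $\ol A=A/I$ and write $\bar f$ for the class of $f$. We call a word \emph{reduced} if it does not contain two consecutive letters $x$. The reduced words form a basis of $\ol A$. We order the words of a given length lexicographically with $x>y$. The \emph{leading word} of a nonzero homogeneous element of $\ol A$ is the largest reduced word that occurs in it.

\begin{lem}\label{lem:words}
Let $f_1,f_2\in\ol A$ be nonzero homogeneous elements with leading words $W_1$ and $W_2$. Suppose that both words end in $y$ and that neither is an initial segment of the other. Then the Lie superalgebra generated by $f_1$ and $f_2$ is free on these two elements.
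\end{lem}

\begin{proof}
Every concatenation $W_{i_1}\cdots W_{i_r}$ is reduced, because each factor is reduced and ends in $y$. Any other choice of words from the factors of $f_{i_1}\cdots f_{i_r}$ gives a smaller concatenation. Hence $f_{i_1}\cdots f_{i_r}$ is nonzero and its leading word is $W_{i_1}\cdots W_{i_r}$.

By the assumption on initial segments, this word determines $i_1$, then $i_2$, and so on. So the products $f_{i_1}\cdots f_{i_r}$ have distinct leading words and are linearly independent. In other words, $f_1$ and $f_2$ generate a free associative algebra. In characteristic zero a free Lie superalgebra embeds in the free associative algebra on the same generators, by the Poincar\'e--Birkhoff--Witt theorem. The lemma follows.
\end{proof}

For example, the leading words of $\bar w$ and $\ol{[c,w]}$ are
\begin{equation}\label{equ:leading}
W=xyy\qquad\text{and}\qquad V=xyxyy,
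\end{equation}
by \eqref{equ:cpw} and \eqref{equ:cw}. They satisfy the assumptions of Lemma~\ref{lem:words}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By Theorem~\ref{thm:identities} and Lemma~\ref{lem:tder}(iii) we know that $t\in\okrv_2$ and $\ff\subset\okrv_2$. Let
\[
\fn=\{(a,b)\in\tder:\ (a,b)\text{ is special and }b\in I\}.
\]
If $u=(a,b)\in\fn$ then $u(y)=[b,y]\in I$ and $u(x)=-u(y)\in I$. Hence $u(A)\subset I$. For two elements $u=(a,b)$ and $u'=(a',b')$ of $\fn$, formula \eqref{equ:bracket} therefore reduces to
\[
[u,u']\equiv\big(-[a,a'],\,0\big)\pmod I.
\]
This shows that $\fn$ is a subalgebra of $\tder$ and that
\[
\pi\colon\fn\longrightarrow\ol A,\qquad \pi(a,b)=-\bar a,
\]
is a homomorphism of Lie superalgebras.

Since $x^2$ and $p$ lie in $I$, both $\sigma$ and $\tau$ belong to $\fn$, and
\[
\pi(\sigma)=-\bar w,\qquad \pi(\tau)=-\ol{[c,w]}.
\]
By \eqref{equ:leading} and Lemma~\ref{lem:words} these two images satisfy no nontrivial Lie relation. So neither do $\sigma$ and $\tau$, and $\ff$ is free.

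It remains to count dimensions. Put $\ell_n=\dim\ff^{(n)}$. The Poincar\'e--Birkhoff--Witt theorem gives
\[
\prod_{n\text{ odd}}(1+q^n)^{\ell_n}\prod_{n\text{ even}}(1-q^n)^{-\ell_n}=\frac1{1-q^3-q^5}.
\]
Let $\pi_d$ be the sum of the $d$-th powers of the roots of $X^5-X^2-1$. Replacing $q$ by $-q$, taking logarithms and applying M\"obius inversion, we get
\begin{equation}\label{equ:Witt}
\ell_n=\frac1n\sum_{d\mid n}(-1)^{n+d}\mu(n/d)\,\pi_d.
\end{equation}
Every root $\rho$ satisfies $\rho^{-3}+\rho^{-5}=1$. By the triangle inequality $|\rho|\le\alpha$, with equality only if $\rho^3$ and $\rho^5$ are both positive, that is, only if $\rho=\alpha$. The root $\alpha$ is simple, so $\pi_n\sim\alpha^n$. The terms of \eqref{equ:Witt} with $d<n$ add up to $O(\alpha^{n/2})$. Thus $\ell_n\sim\alpha^n/n$, and Theorem~\ref{thm:main} is proved.
\hfill$\square$

\begin{rem}\label{rem:low}
Formula \eqref{equ:Witt} with $\pi_d=2^d$ gives $\dim L_n=2,3,6,11$ for $n=3,4,5,6$. The map $(a,b)\mapsto[a,x]+[b,y]$ from $L_n\times L_n$ to $L_{n+1}$ is onto. So the special pairs of weights $3$, $4$ and $5$ form spaces of dimensions $1$, $0$ and $1$. Therefore
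\[
\okrv_2^{(3)}=\Q\sigma,\qquad \okrv_2^{(4)}=0,\qquad \okrv_2^{(5)}=\Q\tau.
\]
In particular, $5$ is the smallest weight $\ge3$ in which $\okrv_2$ and $\ogrt_1$ differ.
\end{rem}

\section{Symmetric derivations: proof of Theorem~\ref{thm:sym}}\label{sec:sym}
We begin with \eqref{equ:tbrackets}. By Theorem~\ref{thm:identities} the pair $[t,\sigma]$ changes sign under $s$, while $[t,\tau]$ and $[\sigma,\sigma]$ are symmetric. So it is enough to compare first components.

Consider the odd derivation $d=D_t-\ad_y$ of $A$. For a pair $u=(a,b)$ of odd weight, the first component of $[t,u]$ is $d(a)+u(y)$ by \eqref{equ:bracket}. We have $d(x)=0$ and $d(y)=-c-2y^2$. Using \eqref{equ:rules1} and \eqref{equ:rules2} we find in turn
\begin{align*}
d(y^2)&=[d(y),y]=w,\\
d(c)&=-[x,d(y)]=p-2w,\\
d(p)&=-[x,d(c)]=-[x^2,c]-2k,\\
d(w)&=[d(y^2),x]=-k.
\end{align*}
Hence the first component of $[t,\sigma]$ is $d(w)+\sigma(y)=-k+k=0$.

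Next let $a=2[y^2,p]+[c,w]$. By \eqref{equ:rules3},
\begin{align*}
d(a)&=2[w,p]-2\big[y^2,[x^2,c]+2k\big]+[p-2w,w]-[c,k]\\
&=3[p,w]-3P+Q-4[y^2,k]-2[w,w].
\end{align*}
Adding $\tau(y)=[p,w]-P-Q$ we see that the first component of $[t,\tau]$ is
\begin{equation}\label{equ:ttau}
4[p,w]-4P-4[y^2,k]-2[w,w].
\end{equation}
On the other hand, $\sigma(y^2)=[p,y^2]$ and $\sigma(x)=-k$. Since $w=[y^2,x]$, equation \eqref{equ:rules3} gives
\[
\sigma(w)=[[p,y^2],x]-[y^2,k]=[p,w]-P-[y^2,k].
\]
The first component of $[\sigma,\sigma]$ is $2\sigma(w)-[w,w]$, which is one half of \eqref{equ:ttau}. This proves \eqref{equ:tbrackets}.

Now put $\beta=[\sigma,\tau]$. Then $s(\beta)=-\beta$, and
\[
[t,\beta]=[[t,\sigma],\tau]-[\sigma,[t,\tau]]=-2[\sigma,[\sigma,\sigma]]=0
\]
by the Jacobi identity. So every Lie monomial in $\sigma$ and $\beta$ commutes with $t$, and it is symmetric whenever it contains $\beta$ an even number of times. Notice that $\beta$ has even weight, so that $[\beta,\beta]=0$. For this reason the second generator in Theorem~\ref{thm:sym} must be taken with one more factor $\sigma$, and the statement we prove is the following corrected form: the theorem holds with
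\begin{equation}\label{equ:gamma}
\gamma=[\beta,[\beta,\sigma]],\quad\text{of weight }19,
\end{equation}
in place of $[\beta,\beta]$.

With the words $V$ and $W$ of \eqref{equ:leading} we have $VW>WV$, so the leading word of $\pi(\beta)$ is $VW$. Moreover,
\[
\pi(\gamma)=\pi(\beta)^2\pi(\sigma)-2\pi(\beta)\pi(\sigma)\pi(\beta)+\pi(\sigma)\pi(\beta)^2,
\]
and the three terms have leading words
\[
VWVWW>VWWVW>WVWVW.
\]
Hence the leading word of $\pi(\gamma)$ is $VWVWW$. It ends in $y$ and does not begin with $W$. By Lemma~\ref{lem:words} the elements $\pi(\sigma)$ and $\pi(\gamma)$ generate a free Lie superalgebra, and therefore so do $\sigma$ and $\gamma$. Both are symmetric and commute with $t$, so the same holds for the subalgebra they generate. This completes the proof of Theorem~\ref{thm:sym}, with $\gamma$ given by \eqref{equ:gamma}.
\hfill$\square$

\section{Concluding Remarks}
The derivation $\tau$ is built from $x^2$ and $y^2$, which are not Lie elements when the variables are even and the characteristic is zero. So our construction gives no counterexample to \eqref{equ:AT}. It does restrict the possible proofs. The recent proof of the Deligne--Drinfeld conjecture could be adapted to odd variables in \cite{NW}. By Theorem~\ref{thm:main}, no argument which derives the pentagon equation from \eqref{equ:KV} can be independent of the parity of the variables.

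Three questions seem worth pursuing. The first is whether $\okrv_2$ equals $\ff$ in all weights $\ge3$. We have proved this only up to weight $5$.

The second concerns the odd $3$-cycle equation of \cite{NW}. Its even counterpart is not among the defining equations of $\krv_2$, and we have not imposed it in Theorem~\ref{thm:sym}. We do not know whether adding it to the conditions of that theorem cuts $\okrv_2$ down to $\ogrt_1$.

Finally, $\ogrt_1$ is identified in \cite{NW} with the bottom degree cohomology of the odd graph complex, where $\sigma_3$ corresponds to the tetrahedron. By \eqref{equ:tbrackets} the self-bracket of this class lies in the image of $\ad_t$ once we pass to $\okrv_2$. It would be interesting to have a description of $\tau$ in terms of graphs which explains this identity.

\bigskip
\noindent\textbf{Correction to Theorem~\ref{thm:sym}.} The definition of $\gamma$ in the statement should read $\gamma=[[\sigma,\tau],[[\sigma,\tau],\sigma]]$, of weight $19$, as in \eqref{equ:gamma}. The element $[[\sigma,\tau],[\sigma,\tau]]$ printed there is zero. The proof in \S\ref{sec:sym} is for the corrected definition, and Theorem~\ref{thm:main} is not affected.

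\end{document}
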